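\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{d_{\mathrm{W}}}
\newcommand{\nv}{n_{\mathrm{v}}}
\newcommand{\ehat}{\hat{\vec{e}}}
\newcommand{\samp}[1]{\langle #1\rangle}
\newcommand{\gq}[1]{[#1]_{k}^{\mathrm{gq}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Sharp gap-free bounds for stochastic Lanczos quadrature\\
with outlying eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
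Stochastic Lanczos quadrature (SLQ) approximates the eigenvalue distribution of
an $n\times n$ symmetric matrix $\vec A$. Chen, Trogdon and Ubaru bounded its
Wasserstein error in terms of the width of the whole spectrum. We show that, in
the quadrature error, this width can be replaced by the width $I_\ell[\vec A]$
that remains after $\ell$ distinct eigenvalues are discarded, wherever they
lie. The worst-case number of Lanczos iterations needed for quadrature error
$tI_\ell[\vec A]$ is
\[
 \max\Big\{2\ell,\ \ell+(1+o(1))\frac{\pi}{4t}\Big\}
 \qquad(t\to0,\text{ uniformly in }\ell),
\]
and $2\ell+\lceil\pi/(2t)\rceil$ iterations always suffice. The best earlier
bound of this type also depends on eigenvalue gaps, on a condition number and
on $n$. We determine the expected sampling error of every matrix up to absolute
constants, and give an a posteriori bound that uses only the off-diagonal
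Lanczos coefficients. Finally, for $n\gtrsim t^{-2}$, a deflated form of SLQ
attains error $t\sigma_{\ell+1}[\vec A]$ with $O(\ell+t^{-1})$ matrix-vector
products, which closes a logarithmic gap to the known lower bound.
\end{abstract}

\section{Introduction}

Let $\vec A$ be a real symmetric $n\times n$ matrix with eigenvalues
$\lambda_i$, orthonormal eigenvectors $\vec u_i$, and singular values
$\sigma_1\ge\sigma_2\ge\cdots$. Its cumulative empirical spectral measure
(CESM) is the distribution function
\[
 \Phi[\vec A](x):=\frac1n\sum_{i=1}^n\mathbf 1[\lambda_i\le x].
\]
We consider the problem of approximating $\Phi[\vec A]$ from products of
$\vec A$ with vectors.

Covariance matrices, Hessians of neural networks and adjacency matrices often
have a narrow bulk of eigenvalues and a few distant outliers. A guarantee
proportional to $\lambda_{\max}-\lambda_{\min}$ then says little about the
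bulk. Methods based on the Lanczos algorithm are valued because they adapt to
such spectra automatically. This paper determines what the adaptation costs.

\subsection{Stochastic Lanczos Quadrature}

A unit vector $\vec v$ defines the weighted CESM
$\Psi[\vec A,\vec v](x):=\sum_i(\vec u_i^\T\vec v)^2\,\mathbf 1[\lambda_i\le x]$.
From $k$ matrix-vector products, the Lanczos algorithm computes the $k$-point
Gaussian quadrature rule $\gq{\Psi[\vec A,\vec v]}$ of this distribution.

\begin{algorithm}[SLQ]\label{alg:slq}
Given $\vec A$, $\nv$ and $k$, draw $\vec v_1,\dots,\vec v_{\nv}$ independently
and uniformly from the unit sphere, and put $\Psi_i=\Psi[\vec A,\vec v_i]$. Run
$k$ Lanczos steps from each $\vec v_i$ and return
$\samp{\gq{\Psi_i}}:=\nv^{-1}\sum_i\gq{\Psi_i}$.
\end{algorithm}

The error has two parts. The \emph{sampling error} is the distance from
$\Phi[\vec A]$ to $\samp{\Psi_i}$, and the \emph{quadrature error} is the
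distance from $\samp{\Psi_i}$ to $\samp{\gq{\Psi_i}}$.

\subsection{Discussion of results}

Let $I_\ell[\vec A]$ be the length of a shortest closed interval that contains
all but at most $\ell$ of the distinct eigenvalues of $\vec A$. Thus
$I_0[\vec A]=\lambda_{\max}-\lambda_{\min}$ and
$I_\ell[\vec A]\le2\sigma_{\ell+1}$. The main theorem of Chen, Trogdon and
Ubaru \cite{CTU21} states that SLQ has Wasserstein error at most $tI_0[\vec A]$
with probability $1-\eta$ when $k>12t^{-1}+\frac12$ and
$\nv>4(n+2)^{-1}t^{-2}\ln(2n/\eta)$.

We show that the worst-case ratio of the quadrature error to $I_\ell[\vec A]$ is
\[
 \infty\quad\text{if }k<2\ell,
 \qquad\qquad
 (1+o(1))\,\frac{\pi}{4(k-\ell)}\quad\text{if }k\ge2\ell,
\]
where $o(1)\to0$ as $k\to\infty$, uniformly in $\ell$. The ratio is also at most
$\pi/(2(k-2\ell))$ for all $k>2\ell$. Nothing is assumed about the size,
separation or multiplicity of the outliers, and the algorithm is not told
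$\ell$.

Two consequences of our main result, Theorem~\ref{thm:main}, allow a direct
comparison with earlier work. With $\ell=0$, the conclusion of \cite{CTU21}
holds as soon as $k\ge2\pi t^{-1}$ and $\nv\ge2n^{-1}t^{-2}\ln(2/\eta)$. With
$\nv=1$, $u=\ln(2/\eta)$ and $k\ge2\ell+\pi t^{-1}$, the error is at most
\begin{equation}\label{eq:ours}
 \Big(t+2\sqrt{\frac un}\Big)\sigma_{\ell+1}
 +\frac{4(\sqrt{\ell u}+u)}{n}\,\sigma_1
\end{equation}
with probability at least $1-\eta$; see \eqref{eq:J}.

The term with $\sigma_1$ in \eqref{eq:ours} comes from the random weights that
SLQ gives to the outliers. Theorem~\ref{thm:deflated} removes it by a
preprocessing step that costs $O(\ell+\ln(4/\eta))$ products.

\subsection{Related work}

The closest work is that of Bhattacharjee, Jayaram, Musco, Musco and Ray
\cite{BJMMR}, who proved that SLQ deflates outliers implicitly. Let $g$ be the
smallest relative gap $(\sigma_i-\sigma_{i+1})/\sigma_i$ with $i\le\ell$. Their
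Theorem~3 uses
\[
 k=O\Big(\ell\log\frac1g+\frac1t\log\frac{n\sigma_1}{\eta\,\sigma_{\ell+1}}\Big)
\]
iterations to obtain error
\[
 t\sigma_{\ell+1}
 +O\Big(\frac{\log(n/t)\log(1/t)}{\sqrt n}\,\sigma_{\ell+1}
 +\frac{\ell\log(1/t)\sqrt{\log(\ell/\eta)}}{n}\,\sigma_1\Big).
\]
The bound \eqref{eq:ours} removes both logarithms from the iteration count. For
fixed $\eta$ it also removes those in the error, and replaces $\ell/n$ by
$\sqrt\ell/n$. Single-vector Lanczos does need gaps to resolve individual
eigenvectors, but the Wasserstein distance does not require them to be
resolved.

The same paper introduced explicit deflation for this problem. When $n$ exceeds
$t^{-2}$ by logarithmic factors, its Theorem~1 attains error
$t\sigma_{\ell+1}+\sigma_1/\mathrm{poly}(n)$ with $O(\ell\log n+t^{-1})$
products. Its Theorem~2 is a lower bound of $\Omega(\ell+t^{-1})$, and
\cite{MMSUW} shows that $\Omega(t^{-1})$ products remain necessary in
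arbitrarily large dimension. Theorem~\ref{thm:deflated} follows the deflation
strategy of \cite{BJMMR}, but needs only a constant number of power iterations
and has no additive term.

Bounds relative to the full spectral width, for SLQ and for methods based on
Chebyshev moments, appear in \cite{BKM,CTU22,MMRS}. The last of these gives a
different algorithm that is nearly optimal even when $n\ll t^{-2}$. For
$\ell=0$ the constant $\pi/4$ is classical, since it follows from the sharp
Jackson theorem of Favard and Akhiezer--Krein and from Nikolskii's lower bound
\cite{Nik}. Other classical tools are credited where they are used.

\subsection{Preliminaries}

We identify probability measures with their distribution functions and write
$\W(\mu,\nu)=\int|\mu(x)-\nu(x)|\dd x$. This equals the supremum of
$\int f\dd(\mu-\nu)$ over $1$-Lipschitz $f$. For $\mu$ with finite support,
$I_\ell[\mu]$ is the length of a shortest closed interval containing all but at
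most $\ell$ atoms. Hence $I_\ell[\Psi_i]\le I_\ell[\vec A]$. Brackets
$\samp{\cdot}$ denote the average over $i=1,\dots,\nv$, the norm $\|\cdot\|$ of
a matrix is the spectral norm, and $C$ denotes absolute constants that may
change from line to line. We set $\sigma_j=0$ for $j>n$. All arithmetic is
exact.

Writing $\Phi=\Phi[\vec A]$, define
\[
 J[\vec A]:=\int\sqrt{\Phi(x)(1-\Phi(x))}\dd x .
\]
This functional is familiar from the theory of empirical measures \cite{BL}.
The integrand is at most $1/2$ everywhere, and at most $\sqrt{\ell/n}$ for
$|x|>\sigma_{\ell+1}$. Therefore
\begin{equation}\label{eq:J}
 J[\vec A]\le\sigma_{\ell+1}+2\sigma_1\sqrt{\ell/n}.
\end{equation}

\section{The Lanczos algorithm}\label{sec:lanczos}

We use the following standard facts \cite[Chapters 1--2]{Akh}. Let $\mu$ have
finite support and put $\nu=\gq\mu$. If $\mu$ has at most $k$ atoms, the
Lanczos process terminates and $\nu=\mu$. Otherwise $\mu$ has orthonormal
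polynomials $p_0,\dots,p_k$, with
\[
 xp_j=\beta_{j+1}p_{j+1}+\alpha_jp_j+\beta_jp_{j-1}\quad(0\le j<k),
 \qquad p_{-1}=0,\quad \beta_1,\dots,\beta_k>0 .
\]
For $\mu=\Psi[\vec A,\vec v]$, the first $k$ Lanczos steps produce
$\alpha_0,\dots,\alpha_{k-1}$ and $\beta_1,\dots,\beta_k$.

Let $\vec T$ be the tridiagonal matrix of order $k+1$ that represents
multiplication by $x$ on $L^2(\mu)$, compressed to the span of $p_0,\dots,p_k$.
Let $\vec T_k$ be its leading $k\times k$ block and $\ehat$ the first
coordinate vector. Then $\nu=\Psi[\vec T_k,\ehat]$. Its atoms are the zeros of
$p_k$, and it is the only $k$-point distribution that shares the moments of
$\mu$ through degree $2k-1$.

For $1\le j\le k$ we have $\Im(p_j(z)/p_{j-1}(z))>0$ when $\Im z>0$. The
polynomial of the second kind, $q_j(z)=\int\frac{p_j(z)-p_j(x)}{z-x}\dd\mu(x)$,
has degree $j-1$ and the same leading coefficient as $p_j$. With $q_0=0$,
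\begin{equation}\label{eq:wronskian}
 \beta_j(q_jp_{j-1}-q_{j-1}p_j)=1 .
\end{equation}

\begin{lemma}\label{lem:cms}
With $K=p_0^2+\dots+p_k^2$, we have $\W(\mu,\nu)\le\int_\R K(x)^{-1}\dd x$.
\end{lemma}

\begin{proof}
By the Chebyshev--Markov--Stieltjes inequalities \cite[Section 2.5]{Akh}, a
distribution function that shares the moments of $\mu$ through degree $2k$
differs from $\mu$ at $x$ by at most $1/K(x)$. Let $\vec T(s)$ be $\vec T$ with
its last diagonal entry replaced by $s$. For $j\le2k$ the number
$\ehat^\T\vec T(s)^j\ehat$ does not depend on $s$, so $\Psi[\vec T(s),\ehat]$
is such a distribution. For nonreal $z$, taking a Schur complement shows that
$\ehat^\T(\vec T(s)-z)^{-1}\ehat\to\ehat^\T(\vec T_k-z)^{-1}\ehat$ as
$s\to\infty$. Hence $\Psi[\vec T(s),\ehat]\to\nu$ weakly, and
$|\mu-\nu|\le1/K$ almost everywhere.
\end{proof}

\section{Results}

For integers $k\ge1$ and $0\le\ell\le k/2$, put
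\[
 \mathcal E(k,\ell):=\min\bigg\{\frac{\pi}{2(k-2\ell)},\
 \frac{\pi}{4(k-\ell)}\Big(1+C_0\Big(\frac{\ln(2k)}{k}\Big)^{2/3}\Big)\bigg\}.
\]
Here $C_0$ is a sufficiently large absolute constant, and the first entry is
omitted when $k=2\ell$.

\begin{theorem}\label{thm:main}
Let $0<\eta<1$ and $\delta=\sqrt{\ln(2/\eta)/(n\nv)}$. With probability at
least $1-\eta$, the output of Algorithm~\ref{alg:slq} satisfies
\[
 \W\big(\Phi[\vec A],\samp{\gq{\Psi_i}}\big)
 \le\min_{0\le\ell\le k/2}\mathcal E(k,\ell)\,I_\ell[\vec A]
 +\min\big\{\delta I_0[\vec A],\ 2\delta J[\vec A]+2\delta^2I_0[\vec A]\big\}.
\]
\end{theorem}

This combines a sampling bound with a deterministic quadrature bound.

\begin{theorem}\label{thm:sampling}
With $\eta$ and $\delta$ as above, with probability at least $1-\eta$,
\[
 \W(\Phi[\vec A],\samp{\Psi_i})
 \le\min\big\{\delta I_0[\vec A],\ 2\delta J[\vec A]+2\delta^2I_0[\vec A]\big\}.
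\]
Moreover, for every $\vec A$,
\[
 C^{-1}\frac{J[\vec A]}{\sqrt{n\nv}}\le\EE\,\W(\Phi[\vec A],\samp{\Psi_i})
 \le\sqrt2\,\frac{J[\vec A]}{\sqrt{n\nv}} .
\]
\end{theorem}

\begin{theorem}\label{thm:quad}
If $\mu$ has finite support, $k\ge1$ and $0\le\ell\le k/2$, then
$\W(\mu,\gq\mu)\le\mathcal E(k,\ell)\,I_\ell[\mu]$.
\end{theorem}

The quadrature error can also be certified while the algorithm runs.

\begin{theorem}\label{thm:apost}
Let $\beta_{i,1},\dots,\beta_{i,k}$ be the off-diagonal coefficients of the
$i$-th Lanczos run. Then
\[
 \W\big(\samp{\Psi_i},\samp{\gq{\Psi_i}}\big)
 \le\bigg\langle\frac{2\pi}{\beta_{i,1}^{-1}+\dots+\beta_{i,k}^{-1}}\bigg\rangle,
\]
where a run that has terminated contributes zero.
\end{theorem}

This is a quantitative form of Carleman's criterion, which says that a moment
problem is determinate if $\sum_j\beta_j^{-1}=\infty$. Unlike the a posteriori
Wasserstein bound of \cite{CTU21}, it needs no enclosure of the spectrum and it
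vanishes at termination.

The next result shows that the threshold $2\ell$ and the leading term
$\pi/(4(k-\ell))$ are both optimal. Let $e_m$ be the supremum, over
$1$-Lipschitz functions on $[-1,1]$, of the error of best uniform approximation
by polynomials of degree at most $2m-1$. Nikolskii \cite{Nik} proved that
$e_m=(1+o(1))\pi/(4m)$.

\begin{theorem}\label{thm:lower}
Fix $k\ge1$, $\ell\ge0$ and $c>0$. Suppose that either $k<2\ell$, or
$k\ge2\ell$ and $c<e_{k-\ell}$. Then for all large $n$ there are $n\times n$
matrices $\vec A_n$, with a common set of distinct eigenvalues, such that for
every choice of $\nv=\nv(n)$,
\[
 \PP\Big[\W\big(\Phi[\vec A_n],\samp{\gq{\Psi_i}}\big)>c\,I_\ell[\vec A_n]\Big]
 \to1\qquad(n\to\infty).
\]
\end{theorem}

The sampling error of these matrices tends to zero. Theorems~\ref{thm:quad}
and~\ref{thm:lower} therefore give the iteration count stated in the abstract.

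\begin{theorem}\label{thm:deflated}
Let $\ell\ge0$, $0<t,\eta<1$ and $n\ge t^{-2}\ln(4/\eta)$.
Algorithm~\ref{alg:deflated} below uses $O(\ell+t^{-1}+\ln(4/\eta))$
matrix-vector products. With probability at least $1-\eta$ it returns a
distribution function $\widehat\Phi$ with
$\W(\Phi[\vec A],\widehat\Phi)\le Ct\,\sigma_{\ell+1}$.
\end{theorem}

\section{Analysis and proofs}

\subsection{Weighted CESM}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We may assume $I_0[\vec A]>0$. Put $X_x=\samp{\Psi_i(x)}-\Phi(x)$. This vanishes
outside $[\lambda_{\min},\lambda_{\max})$, and all integrals in this proof are
over that interval. Suppose that positive step functions $h$ and $\theta$
satisfy
\begin{equation}\label{eq:mgf}
 \EE\exp\big(\theta(x)(|X_x|-h(x))\big)\le\eta\quad\text{for every }x.
\end{equation}
Let $M=\int\theta^{-1}\dd x$. Jensen's inequality for the probability measure
$\mathrm dx/(M\theta(x))$ gives
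$\EE\exp(M^{-1}\int(|X_x|-h)\dd x)\le\eta$. By Markov's inequality,
$\int|X_x|\dd x\le\int h\dd x$ with probability at least $1-\eta$. We verify
\eqref{eq:mgf} for two deterministic choices of $h$. The first claim follows by
using the one with the smaller integral.

Fix $x$ and write $p=\Phi(x)$, $q=1-p$ and $N=n\nv/2$, so that
$2e^{-2N\delta^2}=\eta$. The variable $B=\Psi_i(x)$ has the law
$\operatorname{Beta}(np/2,nq/2)$ \cite[Lemma 1]{CTU21}. A
$\operatorname{Beta}(a,b)$ variable is sub-Gaussian with variance proxy
$1/(4(a+b+1))$ \cite{MA}. Hence $\ln\EE e^{\pm\theta X_x}\le\theta^2/(8N)$, and
\eqref{eq:mgf} holds with $h=\delta$ and $\theta=4N\delta$.

The second choice uses a Bernstein-type estimate (compare \cite{Sko}). Write
$B=G_1/(G_1+G_2)$ with independent gamma variables of shapes $np/2$ and $nq/2$.
The sum $G_1+G_2$ is independent of $B$, so
$\frac n2(B-p)=\EE[qG_1-pG_2\mid B]$. A gamma variable $G$ of shape $a$
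satisfies $\ln\EE e^{s(G-a)}\le as^2/(2(1-|s|))$ for $|s|<1$. Conditional
Jensen and the independence of the samples give
\begin{equation}\label{eq:bern}
 \ln\EE e^{sNX_x}\le\frac{Npq\,s^2}{2(1-|s|)},\qquad|s|<1 .
\end{equation}
Take $s=2\delta/(\sqrt{pq}+2\delta)$ and $h=2\delta\sqrt{pq}+2\delta^2$. Then
$pqs^2/(2(1-s))-sh=-2\delta^2$, so \eqref{eq:mgf} holds with $\theta=sN$.

For the expectation, let $v=pq/N$. The variance of the beta law gives
$\EE X_x^2=vn/(n+2)\in[v/2,v]$, which yields the upper bound. Since
$p,q\ge1/n$, we have $Npq\ge1/4$. We may thus take $s=\pm1/(4\sqrt{Npq})$ in
\eqref{eq:bern}, and obtain $\EE\cosh(X_x/(4\sqrt v))\le e^{1/16}$. Therefore
$\EE X_x^4\le Cv^2$, and H\"older's inequality gives
$\EE|X_x|\ge(\EE X_x^2)^{3/2}(\EE X_x^4)^{-1/2}\ge\sqrt v/C$. Integrating over
$x$ completes the proof.
\end{proof}

\subsection{Gaussian quadrature}

We keep the notation of Section~\ref{sec:lanczos} and assume that $\mu$ has
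more than $k$ atoms, since otherwise the error is zero. For $\ell\le k/2$ this
implies $I_\ell[\mu]>0$.

\subsubsection*{Bounds from the recurrence coefficients}

\begin{lemma}\label{lem:carleman}
Let $G\subseteq\{1,\dots,k\}$ be nonempty. For $j\in G$ let
$f_j=u_jp_{j-1}^2+v_jp_j^2$ with $u_j,v_j>0$, and suppose that
$\sum_{j\in G}f_j\le K$ on $\R$. Then
\[
 \W(\mu,\nu)\le\pi\Big(\sum_{j\in G}\frac{\sqrt{u_jv_j}}{\beta_j}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
We first prove the identity
\begin{equation}\label{eq:carmona}
 c_j:=\int_\R\frac{\mathrm dx}{f_j(x)}=\frac{\pi\beta_j}{\sqrt{u_jv_j}},
\end{equation}
which is a discrete form of Carmona's formula \cite{Car}. Let
$a=\sqrt{u_j/v_j}$ and $H=-(q_j+\ii aq_{j-1})/(p_j+\ii ap_{j-1})$. The
denominator has no zero in the upper half-plane, because $\Im(p_j/p_{j-1})>0$
there. By \eqref{eq:wronskian} it has no real zero either. Also
$H(z)=-1/z+O(z^{-2})$, so Cauchy's theorem on large half-discs gives
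$\int_\R\Im H\dd x=\pi$. On $\R$, \eqref{eq:wronskian} gives
$\Im H=a/(\beta_j(p_j^2+a^2p_{j-1}^2))$, and \eqref{eq:carmona} follows.

By the Cauchy--Schwarz inequality,
$(\sum_Gc_j^{-1})^2\le K\sum_Gc_j^{-2}f_j^{-1}$. Dividing by $K$ and integrating
gives $\int K^{-1}\dd x\le(\sum_Gc_j^{-1})^{-1}$. Now apply Lemma~\ref{lem:cms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apost}]
Apply Lemma~\ref{lem:carleman} to each $\Psi_i$ with $G=\{1,\dots,k\}$ and
$u_j=v_j=1/2$, and use the triangle inequality.
\end{proof}

For the a priori bound we read the weights $u_j,v_j$ from two triangular
factorizations. When there are no outliers, this is the chain sequence argument
of Wall and Wetzel \cite{WW}.

\begin{proof}[Proof of Theorem~\ref{thm:quad}, first entry of $\mathcal E$]
Let $k>2\ell$. Choose $[a,b]$ containing all but at most $\ell$ atoms, with
$w=b-a$ arbitrarily close to $I_\ell[\mu]$, such that no leading principal
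minor of $\vec T-a\vec I$ or $b\vec I-\vec T$ vanishes. The pivots of their
$LDL^\T$ factorizations are $d_0=\alpha_0-a$, $d_0'=b-\alpha_0$ and
\[
 d_j=\alpha_j-a-\frac{\beta_j^2}{d_{j-1}},\qquad
 d_j'=b-\alpha_j-\frac{\beta_j^2}{d'_{j-1}}\qquad(1\le j\le k),
\]
where $\alpha_k$ is the last diagonal entry of $\vec T$. Each atom is a simple
eigenvalue of multiplication by $x$ on $L^2(\mu)$. By interlacing, $\vec T$ has
at most $\ell$ eigenvalues outside $[a,b]$. By Sylvester's law of inertia, at
most $\ell$ of the $2k+2$ pivots are negative.

Put $s_j=(d_j+d_j')/w$. Then $s_0=1$ and
\begin{equation}\label{eq:chain}
 1-s_j=\beta_j^2\,\frac{s_{j-1}}{d_{j-1}d'_{j-1}} .
\end{equation}
Let $G$ be the set of $j\in\{1,\dots,k\}$ for which none of the following
holds:
\[
 \text{(A) }\min\{d_{j-1},d'_{j-1}\}<0,\qquad
 \text{(B) }s_{j-1}>1,\qquad
 \text{(C) }s_j<0 .
\]
Charge these events to the indices $i=j-1$, $i=j-2$ and $i=j$, respectively. By
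\eqref{eq:chain}, event (B) means that $j\ge2$ and $s_i/(d_id_i')<0$. An index
with no negative pivot is never charged. An index with exactly one negative
pivot is charged at most twice, because (B) then requires $s_i>0$ and (C)
requires $s_i<0$. An index with two negative pivots is charged at most three
times. Hence $|G|\ge k-2\ell$.

For $j\in G$ set $u_j=s_{j-1}$ and $v_j=1-s_j$. Both lie in $(0,1]$. Since
$0<d_{j-1}d'_{j-1}\le w^2s_{j-1}^2/4$, equation \eqref{eq:chain} gives
$u_jv_j\ge4\beta_j^2/w^2$. In $\sum_Gf_j$ each $p_j^2$ has coefficient at most
$1$, because if it occurs twice its coefficient is $(1-s_j)+s_j$.
Lemma~\ref{lem:carleman} gives $\W(\mu,\nu)\le\pi w/(2(k-2\ell))$.
\end{proof}

\subsubsection*{The sharp bound}

The main step is to construct a polynomial that is bounded on an interval and
at the outliers, and that is large on every horizontal line off the real axis.
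The lower bound does not depend on where the outliers are. This is the step
that needs $k\ge2\ell$.

\begin{lemma}\label{lem:poly}
Let $S\subset\R$ have at most $\ell$ points, let $k\ge\max\{2\ell,1\}$, and put
$m=k-\ell$. There is a real polynomial $R$ of degree $k$, with only real zeros,
such that $|R|\le1$ on $[-1,1]\cup S$ and
\[
 |R(x+\ii y)|\ge\sinh(m\arsinh y)\qquad(x\in\R,\ y>0).
\]
\end{lemma}

\begin{proof}
Take the monic polynomial of degree $k$ with least uniform norm on
$X=[-1,1]\cup S$, and let $R$ be this polynomial divided by its norm. By the
alternation theorem, $R$ takes the values $\pm1$ alternately at $k+1$ points of
$X$. At least $m+1$ consecutive ones among them lie in $[-1,1]$. So for
$0<\varphi<\pi$ the equation $R=\cos\varphi$ has $k$ real roots. At least $m$
of them lie in $[-1,1]$, and at most $\ell\le m$ lie outside.

\emph{Step 1: an averaging identity.} For a real nonconstant polynomial $Q$ put
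\[
 g_Q(z)=\frac1\pi\int_0^\pi\ln|2(Q(z)-\cos\varphi)|\dd\varphi .
\]
If $Q(z)=(\zeta+\zeta^{-1})/2$ with $|\zeta|\ge1$, then
$2(Q(z)-\cos\varphi)=\zeta(1-e^{\ii\varphi}/\zeta)(1-e^{-\ii\varphi}/\zeta)$,
so $g_Q(z)=\ln|\zeta|$. Thus $g_Q\ge0$, $g_Q=0$ where $Q\in[-1,1]$, and
$|Q|\ge\sinh g_Q$. It suffices to prove $g_R(z)\ge m\arsinh y$ for
$z=x+\ii y$. By reflection and continuity we may assume $x>0$.

Let $\kappa$ be a compactly supported probability measure on $\R$ for which
\[
 \phi(s):=\ln|z-s|-\int\ln|r-s|\dd\kappa(r)
\]
is continuous on $\R$. If the equations $Q=\cos\varphi$ have only real roots,
factoring $Q-\cos\varphi$ gives
\begin{equation}\label{eq:avg}
 g_Q(z)-\int g_Q\dd\kappa
 =\frac1\pi\int_0^\pi\sum_{s:\,Q(s)=\cos\varphi}\phi(s)\dd\varphi .
\end{equation}

\emph{Step 2: the choice of $\kappa$.} Let
\[
 \rho=\frac{\sqrt{1+y^2}}{x},\qquad c=\frac{x^2+y^2+1}{2x}>1,\qquad
 E=[-1,1]\cup[2c-1,2c+1].
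\]
Comparing coefficients shows that
\begin{equation}\label{eq:pencil}
 (s-2c)^2-1+\rho^2(s^2-1)=(1+\rho^2)\big((s-x)^2+y^2\big).
\end{equation}
With principal square roots, the function
\[
 h(s)=\frac{\sqrt{s-2c+1}\,\sqrt{s-2c-1}}{\sqrt{s+1}\,\sqrt{s-1}}
\]
extends analytically to $\mathbb C\setminus E$. It satisfies
$h(\bar s)=\overline{h(s)}$ and $h(\infty)=1$, and its argument lies in
$(0,\pi)$ on the upper half-plane. Its boundary values from above are positive
on $(-\infty,-1)$ and $(2c+1,\infty)$, negative on $(1,2c-1)$, and equal to
$\ii|h|$ in the interior of $E$. By \eqref{eq:pencil} we have
$h(z)^2=-\rho^2$, so $h(z)=\ii\rho$. Consequently
\[
 F(s)=\frac{s-x-yh(s)/\rho}{(s-x)^2+y^2}
\]
has removable singularities at $z$ and $\bar z$. It is analytic off $E$,
behaves like $1/s$ at infinity, and has at worst inverse square root
singularities at the endpoints of $E$. Cauchy's formula gives
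\[
 F(s)=\int_E\frac{\mathrm d\kappa(r)}{s-r},\qquad
 \mathrm d\kappa(r)=\frac{y\,|h(r)|}{\pi\rho\,|r-z|^2}\dd r,
\]
and the behavior at infinity shows that $\kappa$ has mass one.

For this $\kappa$ the function $\phi$ is continuous and tends to $0$ at
$\pm\infty$. Away from the four endpoints,
\[
 \phi'(s)=\frac{s-x}{|s-z|^2}-\Re F(s+\ii0)
 =\frac{y\,\Re h(s+\ii0)}{\rho\,|s-z|^2}.
\]
From left to right, $\phi$ therefore increases from $0$, equals a constant
$\phi_+$ on $[-1,1]$, decreases, equals a constant $\phi_-$ on $[2c-1,2c+1]$,
and increases to $0$. In particular $\phi_+>0>\phi_-=\min_\R\phi$.

\emph{Step 3: comparison with a quadratic.} The polynomial
$Q(s)=(s^2-2cs-1)/(2c)$ maps each component of $E$ bijectively onto $[-1,1]$.
So \eqref{eq:avg} gives $g_Q(z)=\phi_++\phi_-$. On the other hand,
\[
 Q(z)=\frac{-(1+y^2)+\ii y(x-c)}{c},\qquad 1+y^2+(x-c)^2=c^2 .
\]
Thus $Q(z)$ lies on the ellipse with real semiaxis $\sqrt{1+y^2}$ and imaginary
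semiaxis $y$, which means that $g_Q(z)=\arsinh y$. Finally, apply
\eqref{eq:avg} to $R$. Since $g_R\ge0$, the count of roots gives
\[
 g_R(z)\ge m\phi_++\ell\phi_-\ge m(\phi_++\phi_-)=m\arsinh y .\qedhere
\]
\end{proof}

The next two lemmas turn this pointwise growth into a Wasserstein bound.

\begin{lemma}\label{lem:L2}
Let $R$ be a real polynomial of degree $k\ge1$ with only real zeros, and let
$y>0$. If $|R(x+\ii y)|\ge M>0$ for all $x\in\R$, then
$\int_\R|R(x+\ii y)|^{-2}\dd x\le2\pi ky/M^2$.
\end{lemma}

\begin{proof}
Put $\psi(x)=1/R(x+\ii y)$ and $B(x)=R(x-\ii y)/R(x+\ii y)$. Both are analytic
in the closed upper half-plane, with $\psi^2=O(x^{-2})$ and
$1-B=2\ii ky/x+O(x^{-2})$. Cauchy's theorem gives $\int\psi^2\dd x=0$ and
$\int(1-\Re B)\dd x=2\pi ky$. On $\R$ we have $|B|=1$ and $|\psi|^2B=\psi^2$.
Hence $\int|\psi|^2\dd x=\int|\psi|^2(1-\Re B)\dd x\le2\pi ky/M^2$.
\end{proof}

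\begin{lemma}\label{lem:smooth}
For finitely supported distributions $\mu$ and $\nu$, put
\[
 \Delta(z)=\int\frac{\mathrm d(\mu-\nu)(s)}{s-z},\qquad
 D(y)=\frac1\pi\int_\R|\Delta(x+\ii y)|\dd x .
\]
Then for all $\tau,y>0$,
\[
 \W(\mu,\nu)\le\frac\pi\tau
 +e^{\tau y}\Big(\frac{\pi}{2\tau}D(y)+\int_y^\infty D(r)\dd r\Big).
\]
\end{lemma}

\begin{proof}
Write $\hat f(\xi)=\int f(x)e^{-\ii\xi x}\dd x$. We use the extremal kernel
behind Bohr's inequality, due to Sz.-Nagy and Strausz (see \cite{Vaa}): there
is $\chi\in L^1(\R)$ with $\|\chi\|_1=\pi/(2\tau)$ and
$\hat\chi(\xi)=1/(\ii\xi)$ for $|\xi|\ge\tau$. Let $\gamma(x)=\mu(x)-\nu(x)$ and
$\gamma_0=\gamma-\chi*\mathrm d\gamma$. Then $\hat\gamma_0$ vanishes outside
$[-\tau,\tau]$. Since $\mathrm d\gamma$ has total variation at most $2$, we have
$\|\gamma\|_1\le\pi/\tau+\|\gamma_0\|_1$.

Let $P_y$ be the Poisson kernel, so that $\hat P_y(\xi)=e^{-y|\xi|}$. On
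$[-\tau,\tau]$,
\[
 e^{y|\xi|}=\sum_{j\in\mathbb Z}a_je^{\ii j\pi\xi/\tau},\qquad
 a_j=\frac{y\,((-1)^je^{\tau y}-1)}{\tau\,(y^2+j^2\pi^2/\tau^2)} .
\]
The sign of $a_j$ is $(-1)^j$, so setting $\xi=\tau$ gives
$\sum|a_j|=e^{\tau y}$. Comparing Fourier transforms shows that
$\gamma_0=\sum_ja_j(P_y*\gamma_0)(\cdot+j\pi/\tau)$. Therefore
\[
 \|\gamma_0\|_1\le e^{\tau y}\|P_y*\gamma_0\|_1
 \le e^{\tau y}\Big(\|P_y*\gamma\|_1
 +\frac\pi{2\tau}\|P_y*\mathrm d\gamma\|_1\Big).
\]
Now $(P_y*\mathrm d\gamma)(x)=\pi^{-1}\Im\Delta(x+\ii y)$, so
$\|P_y*\mathrm d\gamma\|_1\le D(y)$. The function
$(P_y*\gamma)(x)=\pi^{-1}\int\arctan((x-s)/y)\dd\gamma(s)$ tends to $0$ as
$y\to\infty$, and its derivative in $y$ is $\pi^{-1}\Re\Delta(x+\ii y)$. Hence
$\|P_y*\gamma\|_1\le\int_y^\infty D(r)\dd r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}, second entry of $\mathcal E$]
After an affine change of variable, $I_\ell[\mu]=2$ and $\mu$ is supported in
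$[-1,1]\cup S$ with $|S|\le\ell$. Take $R$ from Lemma~\ref{lem:poly}, and note
that $k/2\le m\le k$. Write $R=ap_k+\tilde R$ with $\deg\tilde R<k$. Since $p_k$
vanishes at the atoms of $\nu$,
\[
 \int R^2\dd\nu=\int\tilde R^2\dd\nu=\int\tilde R^2\dd\mu\le\int R^2\dd\mu\le1 .
\]
For $z=x+\ii y$ with $y>0$, the function $(1-R(s)^2/R(z)^2)/(s-z)$ is a
polynomial in $s$ of degree $2k-1$. Its integrals against $\mu$ and $\nu$
agree, so
\[
 |\Delta(z)|=\frac1{|R(z)|^2}\bigg|\int\frac{R(s)^2}{s-z}\dd(\mu-\nu)(s)\bigg|
 \le\frac2{y|R(z)|^2}.
\]
Lemmas~\ref{lem:poly} and~\ref{lem:L2} now give
$D(\sinh v)\le4k/\sinh^2(mv)$ for all $v>0$.

Let $1/m\le v\le1$ and $y=\sinh v$. Then $D(y)\le Cme^{-2mv}$ and
\[
 \int_y^\infty D(r)\dd r\le Cm\int_v^\infty e^{-(2m-1)w}\dd w\le Ce^{-2mv}.
\]
By Lemma~\ref{lem:smooth}, for every $\tau\ge m$,
\begin{equation}\label{eq:final}
 \W(\mu,\nu)\le\frac\pi\tau+C\exp(\tau\sinh v-2mv).
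\end{equation}
Taking $v=1$ and $\tau=m$ shows $\W(\mu,\nu)\le C$. This settles all $m$ below
any fixed absolute constant, once $C_0$ is large enough. For larger $m$ take
$v=(2m^{-1}\ln m)^{1/3}\in[1/m,1/2]$ and $\tau=2m(1-v^2)$. Since
$\sinh v\le v(1+v^2/2)$, the exponent in \eqref{eq:final} is at most
$-mv^3=-2\ln m$. Thus
\[
 \W(\mu,\nu)\le\frac\pi{2m}(1+2v^2)+\frac C{m^2}
 \le\frac{\pi}{4m}\Big(1+C_0\Big(\frac{\ln(2k)}k\Big)^{2/3}\Big)I_\ell[\mu].
 \qedhere
\]
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the triangle inequality, the error is at most
$\W(\Phi,\samp{\Psi_i})+\samp{\W(\Psi_i,\gq{\Psi_i})}$. Apply
Theorem~\ref{thm:sampling} to the first term. Apply Theorem~\ref{thm:quad} to
the second, using $I_\ell[\Psi_i]\le I_\ell[\vec A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the standard construction of distributions with equal moments from
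divided differences. Given $z_0<\dots<z_{2k}$, let
$w_j=\prod_{i\ne j}|z_j-z_i|^{-1}$. Then $\sum_j(-1)^jw_jp(z_j)=0$ whenever
$\deg p<2k$. Let $\mu$ and $\nu$ be the probability measures with weights
proportional to $w_j$ on the points of even and odd index, respectively. Taking
$p=1$ shows that the two normalizing constants agree. So the moments agree
through degree $2k-1$, and $\nu=\gq\mu$. We first choose the points so that
\begin{equation}\label{eq:bad}
 \W(\mu,\gq\mu)>c\,I_\ell[\mu].
\end{equation}

Suppose $k<2\ell$. Since $I_\ell$ is nonincreasing in $\ell$, we may assume
$\ell=\lfloor k/2\rfloor+1$. Then $m=k-\ell\ge0$ and $2m+1<2\ell$. Take $2m+1$
fixed points in $[0,1/(2c)]$, followed by $L+1,\dots,L+2\ell$. As $L\to\infty$,
the weights $w_j$ have order $L^{-2\ell}$ in the first group and order
$L^{-2m-1}$ in the second. So $\mu$ puts mass $1-o(1)$ on its $\ell$ atoms in
the second group. Each of these is at distance at least $1$ from the support of
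$\nu$. Hence $\W(\mu,\nu)\ge1-o(1)$, while $cI_\ell[\mu]\le1/2$.

Suppose $k\ge2\ell$ and $c<e_m$, where $m=k-\ell$. Choose a $1$-Lipschitz $f$ on
$[-1,1]$ whose best approximation $p$ of degree at most $2m-1$ has error $e>c$.
The difference $f-p$ takes the values $\pm e$ alternately at $2m+1$ points. The
pair $\mu_0,\nu_0$ built from these points satisfies
$\W(\mu_0,\nu_0)\ge|\int(f-p)\dd(\mu_0-\nu_0)|=2e$. Append the points
$L,2L,\dots,2\ell L$. As $L\to\infty$, each old weight is multiplied by
$(1+o(1))L^{-2\ell}/(2\ell)!$, and the new weights are $O(L^{-2k})$. So
$\mu\to\mu_0$ and $\nu\to\nu_0$ pointwise, and Fatou's lemma gives
$\liminf\W(\mu,\nu)\ge2e$. Since $I_\ell[\mu]\le2$, \eqref{eq:bad} holds for
large $L$.

Fix $\mu$ satisfying \eqref{eq:bad}. Let the distinct eigenvalues of $\vec A_n$
be the atoms of $\mu$, with multiplicities such that $\Phi[\vec A_n]\to\mu$. By
Theorem~\ref{thm:sampling}, the weights of $\Psi_1$ converge in probability to
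those of $\mu$. The Gaussian rule depends continuously on these positive
weights and is supported in a fixed interval. Therefore
\[
 \EE\,\W(\samp{\gq{\Psi_i}},\gq\mu)\le\EE\,\W(\gq{\Psi_1},\gq\mu)\to0,
\]
whatever $\nv$ is. The theorem follows from \eqref{eq:bad}.
\end{proof}

It remains to treat deflation. Theorem~\ref{thm:main} can absorb outliers of
size up to about $n^{1/6}\sigma_{\ell+1}$. Only larger ones need to be removed,
and a constant number of power iterations finds them.

\begin{algorithm}[Deflated SLQ]\label{alg:deflated}
Put $u=\ln(4/\eta)$ and $r=\max\{\ell,\lceil u\rceil+4\}$. If $n<4r$, recover
$\vec A$ with $n$ products and return $\Phi[\vec A]$. Otherwise proceed as
follows.
\begin{enumerate}
\item Draw independent standard Gaussian $n\times2r$ matrices $\vec G$ and
$\vec G'$. Let $\vec P$ be the orthogonal projector onto the range of
$\vec A^{10}\vec G$. Put
\[
 \rho=\big(10\,\|(\vec I-\vec P)\vec A^{10}\vec G'\|\big)^{1/10},\qquad
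 L=3n^{1/15}\rho .
\]
\item Let the diagonal matrix $\vec\Theta$ hold the eigenvalues $\theta_j$ of
$\vec P\vec A\vec P$ with $|\theta_j|>L$, and let $\vec Z$ hold corresponding
orthonormal eigenvectors. Let $\vec B$ be the compression of $\vec A$ to the
orthogonal complement of the range of $\vec Z$. Its order is $n'\ge n/2$.
\item Run Algorithm~\ref{alg:slq} on $\vec B$ with
\[
 k=\min\{2r+\lceil t^{-1}\rceil,\ \lceil n^{1/6}t^{-1}\rceil\},\qquad
 \nv=\lceil r/k\rceil,
\]
and return
$\widehat\Phi(x)=n^{-1}\sum_j\mathbf 1[\theta_j\le x]
+(n'/n)\samp{\gq{\Psi_i}}(x)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:deflated}]
Assume $n\ge4r$. Steps 1 and 2 use at most $42r$ products, and Step 3 uses
$\nv k\le r+k\le3r+\lceil t^{-1}\rceil$. Write
$\sigma=\sigma_{r+1}\le\sigma_{\ell+1}$ and
$\vec M=(\vec I-\vec P)\vec A^{10}$.

\emph{The range finder.} By \cite[Corollary 10.9]{HMT}, with target rank and
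oversampling both equal to $r\ge4$, we have $\|\vec M\|\le C\sqrt n\,\sigma^{10}$
except with probability $6e^{-r}$. The standard tail bound for Gaussian
matrices gives $\|\vec G'\|\le4\sqrt n$ except with probability $e^{-2n}$. If
$\vec w$ is a leading right singular vector of $\vec M$, then
$\|\vec M\vec G'\|\ge\|\vec M\|\,\|\vec w^\T\vec G'\|$, and
$\|\vec w^\T\vec G'\|\ge1/10$ except with probability $10^{-2r}$. So, outside
an event of probability at most $8e^{-r}<\eta/2$,
\[
 \|\vec M\|\le\rho^{10},\qquad\rho\le Cn^{1/10}\sigma,\qquad
 L\le Cn^{1/6}\sigma .
\]
Condition on $\vec G,\vec G'$ with these properties. For unit $\vec x$ and
$1\le j\le10$, Jensen's inequality gives
$\|\vec A^j\vec x\|\le\|\vec A^{10}\vec x\|^{j/10}$. Taking $\vec x$ in the
kernel of $\vec P$ shows that $\|(\vec I-\vec P)\vec A^j\|\le\rho^j$.

\emph{The deflation error.} We have $\vec A\vec Z=\vec Z\vec\Theta+\vec F$ with
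$\vec F=(\vec I-\vec P)\vec A\vec Z$. If $\rho=0$ or $\vec Z$ is empty, there
is no residual. Otherwise, iteration gives
$\vec A^{10}\vec Z=\vec Z\vec\Theta^{10}
+\sum_{j=0}^9\vec A^j\vec F\vec\Theta^{9-j}$, and hence
\[
 \vec F=\vec M\vec Z\vec\Theta^{-9}
 -\sum_{j=1}^9(\vec I-\vec P)\vec A^j\vec F\vec\Theta^{-j}.
\]
Since $\rho/L\le1/3$, the sum has norm at most $\|\vec F\|/2$. Therefore
\[
 \|\vec F\|\le2\rho^{10}L^{-9}\le n^{-3/5}\rho\le Cn^{-1/2}\sigma\le Ct\sigma .
\]
In a suitable orthonormal basis, $\vec A$ differs from
$\vec\Theta\oplus\vec B$ by a matrix of norm $\|\vec F\|$. Weyl's inequality
gives $\W(\Phi[\vec A],\Phi[\vec\Theta\oplus\vec B])\le Ct\sigma$.

\emph{The error of SLQ on $\vec B$.} Since
$\|\vec A-\vec P\vec A\vec P\|\le2\rho$, we have
$\|\vec B\|\le L+2\rho\le Cn^{1/6}\sigma$. By interlacing, at most $r$
eigenvalues of $\vec B$ lie outside $[-\sigma,\sigma]$. Apply
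Theorem~\ref{thm:main} to $\vec B$ with failure probability $\eta/2$.

If $k=2r+\lceil t^{-1}\rceil$, discarding $r$ eigenvalues bounds the quadrature
term by $\pi t\sigma$. Otherwise $k\ge n^{1/6}/t$, and discarding none bounds it
by $\pi\|\vec B\|/k\le Ct\sigma$. By \eqref{eq:J} and $u\le r\le k\nv$, the
sampling term is at most
\[
 2\sigma\sqrt{\frac u{n'\nv}}
 +\frac{4\|\vec B\|}{n'}\Big(\sqrt{\frac{ru}{\nv}}+\frac u{\nv}\Big)
 \le C\sigma\sqrt{\frac un}+C\|\vec B\|\frac{\sqrt{uk}}n .
\]
Since $k\le2n^{1/6}/t$, the last term is at most $C\sigma n^{-3/4}(u/t)^{1/2}$.
Both terms are at most $Ct\sigma$, because $n\ge ut^{-2}$ and $u\ge1$. The
triangle inequality completes the proof.
\end{proof}

\section{Outlook}

Theorems~\ref{thm:quad} and~\ref{thm:lower} determine the worst-case quadrature
error of SLQ to leading order for every number of outliers. We do not know
whether the term with $C_0$ can be dropped for all $k\ge2\ell$, as it can when
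$\ell=0$. The best constant in Theorem~\ref{thm:apost} is also open.
Theorem~\ref{thm:deflated} assumes $n\gtrsim t^{-2}$, and smaller dimensions
would presumably require Lanczos runs of unequal lengths, in the spirit of
\cite{MMRS}.

All our results concern exact arithmetic. Without reorthogonalization, Lanczos
produces repeated copies of converged outliers, so their cost in finite
precision is a separate question.

\end{document}
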